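\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vect}{vec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deviations in bifurcating autoregressive models]{A short proof of the deviation inequalities and moderate deviations for least squares in bifurcating autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bifurcating autoregressive process, least squares, deviation inequalities, moderate deviations, uniform integrability}

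\begin{abstract}
We give a short proof of the deviation inequalities and the moderate deviation principle of Bitseki Penda and Djellout for the least squares estimator in a bifurcating autoregression of order $p$. Independent and martingale noises are treated together, under Gaussian integrability only and for a larger range of scales. The proof rests on one pathwise bound for the large values of the process. It uses no moderate deviation theorem for martingales or Markov chains.
\end{abstract}

\maketitle

\begin{center}
\textit{AMS subject classifications: 60F10, 60G42, 62F12, 62M10.}
\end{center}

\section{Motivation and context}

When a cell divides, the traits of its daughters depend both on the mother and on their common environment. Cowan and Staudte \cite{CS86} described this by an autoregression indexed by the binary tree, called a bifurcating autoregressive (BAR) process. If the daughters of $k$ are numbered $2k$ and $2k+1$, the simplest model is
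\[
X_{2k}=a+bX_k+\eps_{2k},\qquad X_{2k+1}=a+bX_k+\eps_{2k+1},
\]
where the noises of two sisters may be correlated.

Guyon \cite{G07} gave the two sisters different coefficients and studied the least squares estimator through bifurcating Markov chains. Bercu, de Saporta and G\'egout-Petit \cite{BSG09} treated models of any order $p$ with martingales. Exponential estimates were obtained by Bitseki Penda, Djellout and Guillin \cite{BDG14} for $p=1$ and Gaussian or bounded noise, and then by Bitseki Penda and Djellout \cite{BD14} in general. The later papers \cite{BEG15,BG22} deal with concentration and moderate deviations for functionals of bifurcating Markov chains. We know of no other proof of the results of \cite{BD14} in their full generality.

This note gives a short proof of the two main theorems of \cite{BD14}. They concern the least squares estimator $\hat\theta_n$ built from the generations up to $n$, and consist of
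\begin{itemize}
\item an exponential bound on $\PP(|\hat\theta_n-\theta|>\delta)$, valid for every $n$ and $\delta$;
\item a moderate deviation principle (MDP) for $\hat\theta_n-\theta$.
\end{itemize}

In \cite{BD14} the quadratic variation of the underlying martingale is expanded back to the root. The five resulting terms are estimated one at a time, with subcases depending on the contraction rate. The regressors and the noise are then both truncated, and the martingale MDPs of Puhalskii \cite{Pu97} and Djellout \cite{Dj02} are applied. Independent noise needs a separate argument, based on the MDP of \cite{BDG14}.

We start instead from the observation that the \emph{excess} of the process over a high level satisfies a contracting inequality, driven by the excess of the noise. This shows that the squared regressors are uniformly integrable over the tree, outside an event of exponentially small probability (Lemma \ref{lem:UI}). After that, only a fixed number of generations matter for the quadratic variation, and the Laplace transform of the martingale can be evaluated directly. The noise in the martingale is not truncated, and there are no cases to distinguish.

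The other ideas come from two sources.
\begin{enumerate}
\item The martingale, its filtration and the recursion for its quadratic variation are from \cite{BSG09}. The plan of treating the quadratic variation first is that of \cite{BD14}.
\item Deducing large deviations from the convergence of the compensator of an exponential martingale is Puhalskii's method \cite{Pu94}; see also Dembo \cite{De96}. Worms \cite{Wo99} obtained the MDP in regression models from the convergence of the quadratic variation and a Lindeberg condition on the regressors. Stopping a martingale when its variance reaches a given level is a classical device; see Freedman \cite{Fr75}.
\end{enumerate}
What we need from these sources is proved below.

Section 2 describes the model and Section 3 states the results. Section 4 establishes the uniform integrability and the convergence of the quadratic variation. The theorems are deduced in Section 5.

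\section{Notations and hypotheses}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $M^t$ for the transpose of $M$. The canonical basis of $\R^{p+1}$ is $e_0,\dots,e_p$, and $\R^p$ is identified with the span of $e_1,\dots,e_p$.

Fix $p\ge1$ and initial values $X_1,\dots,X_{2^p-1}$. For $k\ge 2^{p-1}$ put
\[
\X_k=\big(X_k,X_{[k/2]},\dots,X_{[k/2^{p-1}]}\big)^t,\quad
Y_k=\begin{pmatrix}1\\ \X_k\end{pmatrix},\quad
Z_k=\begin{pmatrix}X_{2k}\\ X_{2k+1}\end{pmatrix},\quad
V_k=\begin{pmatrix}\eps_{2k}\\ \eps_{2k+1}\end{pmatrix}.
\]
The BAR($p$) process is defined by
\[
Z_k=\theta^tY_k+V_k,\qquad
\theta^t=\begin{pmatrix}a_0&a_1&\cdots&a_p\\ b_0&b_1&\cdots&b_p\end{pmatrix}.
\]
Let $A$ and $B$ be the $p\times p$ companion matrices with first rows $(a_1,\dots,a_p)$ and $(b_1,\dots,b_p)$, and ones just below the diagonal. Then, for $i=0,1$,
\begin{equation}\label{eq:rec}
Y_{2k+i}=A_iY_k+\eps_{2k+i}\,e_1,\qquad
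A_0=\begin{pmatrix}1&0\\ a_0e_1&A\end{pmatrix},\quad
A_1=\begin{pmatrix}1&0\\ b_0e_1&B\end{pmatrix}.
\end{equation}

Let $\GG_k=\sigma(X_1,\dots,X_{2k+1})$ and $\E_k=\E[\,\cdot\mid\GG_k]$. Thus $Y_k$ is $\GG_{k-1}$-measurable and $V_k$ is $\GG_k$-measurable. We assume throughout that there are constants $\beta\in[0,1)$ and $\kappa,K>0$ for which the following hold.
\begin{enumerate}
\item[\textbf{(C)}] For some norm $\|\cdot\|$ on $\R^p$, we have $\|Ax\|\le\beta\|x\|$ and $\|Bx\|\le\beta\|x\|$ for all $x$.
\item[\textbf{(X)}] $\E\exp\big(\kappa\max_{k<2^p}X_k^2\big)<\infty$.
\item[\textbf{(N)}] For all $k\ge2^{p-1}$, almost surely,
\[
\E_{k-1}V_k=0,\qquad
\E_{k-1}V_kV_k^t=\Gamma=\begin{pmatrix}\sigma^2&\rho\\ \rho&\sigma^2\end{pmatrix},\qquad
\E_{k-1}e^{\kappa|V_k|^2}\le K,
\]
where $\sigma^2$ and $\rho$ are constants with $|\rho|<\sigma^2$.
\end{enumerate}
We normalize the norm by $\|e_1\|=1$ and put $\alpha=\max(|a_0|,|b_0|)$.

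\begin{rem}\label{rem:cases}
These hypotheses contain both settings of \cite{BD14}. In its Case 1, the $V_k$ are i.i.d., independent of the initial values, and $\eps_k^2$ has an exponential moment. In its Case 2, the $V_k$ of one generation are independent given the past generations, and $|\eps_k|^{2a}$ has a bounded conditional exponential moment for some $a>2$. In both cases the law of $V_k$ given $\GG_{k-1}$ is its law given the past generations, and (N) follows from the Cauchy--Schwarz inequality. Hypothesis (X) is the weaker of the two conditions of \cite{BD14} on the initial values. We allow any norm in (C) because $|Ae_1|\ge1$ when $p\ge2$, so that the Euclidean norm can serve only for $p=1$.
\end{rem}

\begin{rem}
The independence in Case 2 is worded in \cite{BD14} for two indices at a time, but its proofs use mutual independence of the sister pairs. Pairwise independence would not be enough. Indeed, take $p=1$, $\theta=0$ and $X_1=1$. Let the noise consist of i.i.d.\ amplitudes, uniform on $[1,2]$, multiplied in generation $n$ by the signs $(-1)^{z+x\cdot y}$, $x\in\{0,1\}^n$, where $(z,y)$ consists of $n+1$ new fair bits. With probability $2^{-O(n^2)}$ all signs up to generation $n$ are positive. The first normal equation then forces $|\hat\theta_n|\ge1/\sqrt5$.
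\end{rem}

The generations up to $n\ge p$ contain the daughters of the individuals in
\[
I_n=\{k:2^{p-1}\le k<2^n\}.
\]
We write $N=2^n-1$ for the size of the tree up to generation $n-1$. With $I_{p-1}=\emptyset$, we have the disjoint union
\begin{equation}\label{eq:tree}
I_{n+1}=I_p\cup\{2k+i:\ k\in I_n,\ i=0,1\},\qquad n\ge p-1.
\end{equation}
Put
\[
S_n=\sum_{k\in I_n}Y_kY_k^t,\qquad M_n=\sum_{k\in I_n}Y_kV_k^t.
\]
Our $S_n$ is denoted $S_{n-1}$ in \cite{BSG09,BD14}. The least squares estimator $\hat\theta_n=S_n^{-1}\sum_{k\in I_n}Y_kZ_k^t$ satisfies
\begin{equation}\label{eq:err}
\hat\theta_n-\theta=S_n^{-1}M_n.
\end{equation}
It may be defined arbitrarily when $S_n$ is singular. We identify a $(p+1)\times2$ matrix $\lambda$ with the vector $\vect(\lambda)\in\R^{2(p+1)}$ of its stacked columns, and write $\langle\lambda,\mu\rangle=\Tr(\lambda^t\mu)$. Then $(M_n)$ is a martingale with predictable quadratic variation $\Gamma\otimes S_n$.

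The limit of $S_n/N$ will be the matrix $L$ defined by
\begin{equation}\label{eq:L}
L=\Phi(L)+\sigma^2e_1e_1^t,\quad L_{00}=1,\qquad\text{where}\quad
\Phi(D)=\tfrac12\big(A_0DA_0^t+A_1DA_1^t\big).
\end{equation}
Lemma \ref{lem:Phi} shows that $L$ exists, is unique and is positive definite. It is the matrix $L$ of \cite{BD14}: for $L=\left(\begin{smallmatrix}1&\Xi^t\\ \Xi&\Lambda\end{smallmatrix}\right)$, the blocks of \eqref{eq:L} are the equations which define $\Xi$ and $\Lambda$ there.

The speed in our estimates is
\begin{equation}\label{eq:v}
v_n=\Big(\sum_{j=0}^n\beta^{n-j}2^{-j/2}\Big)^{-2}\asymp
\begin{cases}
2^n&\text{if }\beta^2<1/2,\\
2^n/n^2&\text{if }\beta^2=1/2,\\
\beta^{-2n}&\text{if }\beta^2>1/2.
\end{cases}
\end{equation}
The definition gives $v_n\le2^n$ and $v_{n+1}\le2v_n$. Our condition on the scale $s_n>0$ of the deviations is
\begin{enumerate}
\item[\textbf{(V)}] $s_n\to\infty$ and $s_n^2/v_n\to0$.
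\end{enumerate}
Random vectors $\xi_n$ satisfy the MDP with speed $s_n^2$ and rate function $I$ if, for every Borel set $F$,
\[
-\inf_{F^\circ}I\le\liminf_n s_n^{-2}\log\PP(\xi_n\in F)\le\limsup_n s_n^{-2}\log\PP(\xi_n\in F)\le-\inf_{\overline F}I.
\]

The letters $c,C$ denote positive constants which do not depend on $n$ and may change from line to line. We call a sequence of events $\Omega_n$ \emph{rare} if $\PP(\Omega_n)\le Ce^{-cv_n}$ for some $c,C$. This property is preserved by finite unions and by changing finitely many terms. Since $v_n\le2^jv_{n-j}$, it also passes from $(\Omega_n)$ to $(\Omega_{n-j})$ for fixed $j$. We write
\[
\xi_n\Longrightarrow\xi\qquad\text{if $\{|\xi_n-\xi|>\delta\}$ is rare for every $\delta>0$.}
\]
Under (V), rare events satisfy $s_n^{-2}\log\PP(\Omega_n)\to-\infty$. Hence $\Longrightarrow$ implies superexponential convergence at speed $s_n^2$.

\section{Main results}

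We begin with the deviation inequality.

\begin{thm}\label{thm:dev}
There are constants $c,C>0$, depending only on the model, such that for all $n\ge p$ and all $\delta>0$,
\[
\PP\big(|\hat\theta_n-\theta|>\delta\big)\le C\exp(-c\,\delta^2\,2^n)+C\exp(-c\,v_n).
\]
\end{thm}

\begin{rem}\label{rem:dev}
This contains \cite[Theorem 3.1]{BD14}. Let $\Sigma=\operatorname{diag}(L,L)$ and $0<b<|\Sigma|/(1+\delta)$. The bounds given there are
\begin{equation}\label{eq:old}
c_1\exp\Big(-\frac{c_2(\delta b)^2}{c_3+c_4\delta b}\,\omega_n\Big),
\end{equation}
sometimes multiplied by $n-1$, with $c_4=1$ in Case 1 and, for $n\ge2$,
\[
\text{Case 1: }\omega_n=\begin{cases}\frac{2^n}{(n-1)^2}&\beta\le\frac12,\\[3pt] \frac{\beta^{-n}}{n-1}&\beta>\frac12,\end{cases}
\qquad
\text{Case 2: }\omega_n=\begin{cases}\frac{2^n}{(n-1)^2}&\beta^2<\frac12,\\[3pt] \frac{2^n}{(n-1)^3}&\beta^2=\frac12,\\[3pt] \frac{\beta^{-2n}}{(n-1)^2}&\beta^2>\frac12.\end{cases}
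\]
By \eqref{eq:v}, $\omega_n=o(v_n)$ in every case. Theorem \ref{thm:dev} gives the bound $2C\exp(-c\min(\delta,1)^2v_n)$, and $\delta b\le|\Sigma|\min(\delta,1)$. So \eqref{eq:old} follows, with $c_3=c_4=1$.

The constants in \eqref{eq:old} must be allowed to depend on more than $\beta$ and the noise. Indeed, adding one constant to all the $X_k$ changes neither of these nor the errors on the slopes, but can make $|\Sigma|$ arbitrarily large.
\end{rem}

The second result is the MDP.

\begin{thm}\label{thm:mdp}
Under \textup{(V)}, the sequence $\sqrt N(\hat\theta_n-\theta)/s_n$ satisfies the MDP on $\R^{2(p+1)}$ with speed $s_n^2$ and rate function
\[
I_\theta(x)=\tfrac12\,x^t(\Gamma\otimes L^{-1})^{-1}x.
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.4]{BD14}. The scale $b_{|\mathbb T_{n-1}|}$ of that paper is our $s_n$. Its conditions (V1) and (V2) require $s_n\to\infty$ and $s_n^2=o(\omega_n)$, which is more restrictive than (V) for every $\beta$.
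\end{rem}

The same estimates apply to the parameters of the noise. Put
\[
\sigma_n^2=\frac1{2N}\sum_{k\in I_n}|V_k|^2,\qquad \rho_n=\frac1N\sum_{k\in I_n}\eps_{2k}\eps_{2k+1}.
\]
Define $\hat\sigma_n^2$ and $\hat\rho_n$ in the same way, with the residuals $\hat V_k=Z_k-\hat\theta_n^tY_k$ in place of $V_k$.

\begin{thm}\label{thm:noise}
Assume also that $\E_{k-1}\eps_{2k}^4=\E_{k-1}\eps_{2k+1}^4=\tau^4$ and $\E_{k-1}\eps_{2k}^2\eps_{2k+1}^2=\nu^2$ are constants.
\begin{enumerate}
\item If $s_n\to\infty$ and $s_n^2/N\to0$, then $\sqrt N(\sigma_n^2-\sigma^2)/s_n$ and $\sqrt N(\rho_n-\rho)/s_n$ satisfy the MDP with speed $s_n^2$ and respective rate functions
\[
\frac{x^2}{\tau^4-2\sigma^4+\nu^2}\qquad\text{and}\qquad\frac{x^2}{2(\nu^2-\rho^2)}.
\]
If a denominator vanishes, the rate is $0$ at $x=0$ and $+\infty$ elsewhere.
\item Under \textup{(V)}, the same holds for $\hat\sigma_n^2$ and $\hat\rho_n$. In particular, they converge superexponentially at speed $s_n^2$ to $\sigma^2$ and $\rho$.
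\end{enumerate}
\end{thm}

\begin{rem}
Part (1) is \cite[Theorem 3.6]{BD14}. The sums there omit the indices $k\in I_p$, which makes no difference to the proof. In part (2) all residuals are computed with $\hat\theta_n$, as in the proof of \cite[Theorem 3.9]{BD14}. We make no claim about the sequential residuals of \cite{BSG09}.
\end{rem}

We quote three textbook results.
\begin{enumerate}
\item[\textbf{(T1)}] \emph{Ville's maximal inequality.} A nonnegative supermartingale started at $1$ ever exceeds $x>0$ with probability at most $1/x$.
\item[\textbf{(T2)}] \emph{The G\"artner--Ellis theorem} \cite[Theorem 2.3.6]{DZ98}. Let $s_n\to\infty$ and let $G$ be positive semidefinite. Suppose that $s_n^{-2}\log\E\exp(s_n^2\lambda^t\xi_n)\to\frac12\lambda^tG\lambda$ for all $\lambda\in\R^d$. Then $(\xi_n)$ satisfies the MDP with speed $s_n^2$ and good rate function $\sup_\lambda(\lambda^tx-\frac12\lambda^tG\lambda)$, which equals $\frac12x^tG^{-1}x$ if $G$ is invertible.
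\item[\textbf{(T3)}] \emph{Exponential equivalence} \cite[Theorem 4.2.13]{DZ98}. If moreover $s_n^{-2}\log\PP(|\xi_n'-\xi_n|>\delta)\to-\infty$ for all $\delta>0$, then $(\xi_n')$ satisfies the same MDP.
\end{enumerate}
The proof has three steps:
\begin{itemize}
\item outside a rare event, the large values of $Y_k$ contribute little to $S_n$;
\item so $M_n$ agrees with a sub-Gaussian stopped martingale outside a rare event, and this gives $S_n/N\Longrightarrow L$;
\item these two facts determine the Laplace transform of the stopped martingale.
\end{itemize}

\section{Superexponential convergence of the quadratic variation}

The goal of this section is the following.

\begin{prop}\label{prop:S}
We have $S_n/N\Longrightarrow L$.
\end{prop}

The key is the next lemma, which is where the speed $v_n$ comes from.

\begin{lem}\label{lem:UI}
For every $\delta>0$ there is $R<\infty$ such that, outside a rare event,
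\[
\sum_{k\in I_n}|Y_k|^2\one_{\{|Y_k|>R\}}\le\delta N.
\]
\end{lem}

\begin{proof}
Let $\eta>0$. Choose $r>0$ with $Ke^{-\kappa r^2}\le\kappa\eta^2$, put $R_0=(\alpha+r)/(1-\beta)$, and consider the excesses
\[
u_k=(\|\X_k\|-R_0)_+,\qquad w_k=(|V_k|-r)_+.
\]
By \eqref{eq:rec} and (C), $\|\X_{2k+i}\|\le\beta\|\X_k\|+\alpha+|V_k|$. Subtracting $R_0=\beta R_0+\alpha+r$ gives
\begin{equation}\label{eq:excess}
u_{2k+i}\le\beta u_k+w_k,\qquad i=0,1.
\end{equation}

On $\{w_k>0\}$ we have $w_k^2\le|V_k|^2-r^2$. Hence $\E_{k-1}e^{\kappa w_k^2}\le1+Ke^{-\kappa r^2}\le e^{\kappa\eta^2}$, and the partial products of the variables $e^{\kappa(w_k^2-\eta^2)}$ form a supermartingale. By (T1), the nonnegative variable
\[
W=\sup_{n\ge p-1}\sum_{k\in I_n}(w_k^2-\eta^2)
\]
satisfies $\PP(W>x)\le e^{-\kappa x}$.

Let $U_n=(\sum_{k\in I_n}u_k^2)^{1/2}$ and $\zeta=U_p+\sqrt{2W}$. By \eqref{eq:tree}, \eqref{eq:excess} and the triangle inequality in $\ell^2$,
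\[
U_{n+1}\le U_p+\sqrt2\,\beta U_n+\sqrt{2(\eta^22^n+W)}\le\sqrt2\,\beta U_n+\eta\,2^{(n+1)/2}+\zeta.
\]
Divide by $2^{(n+1)/2}$ and iterate from $U_{p-1}=0$. We obtain the pathwise bound
\begin{equation}\label{eq:path}
2^{-n/2}U_n\le\sum_{j=p}^n\beta^{n-j}\big(\eta+2^{-j/2}\zeta\big)\le\frac{\eta}{1-\beta}+\frac{\zeta}{\sqrt{v_n}}.
\end{equation}
By (X) and the tail bound on $W$, we have $\PP(\zeta>x)\le Ce^{-cx^2}$. So $\{\zeta>\eta\sqrt{v_n}\}$ is rare, and outside this event $2^{-n/2}U_n\le2\eta/(1-\beta)$.

Finally, take $C_0$ with $|\cdot|\le C_0\|\cdot\|$ on $\R^p$, and put $R=2(1+C_0R_0)$. Then $|Y_k|\le R/2+C_0u_k$, so $|Y_k|>R$ implies $|Y_k|\le2C_0u_k$. Outside the rare event, the sum in the statement is therefore at most $4C_0^2U_n^2\le32C_0^2(1-\beta)^{-2}\eta^2N$. It remains to take $\eta$ small.
\end{proof}

Next we record a standard estimate on Laplace transforms.

\begin{lem}\label{lem:psi}
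Let $\xi$ be a centered random vector with covariance $G$, and let $\psi(u)=\log\E e^{u^t\xi}$. If $\E e^{\kappa|\xi|}\le K$, then for $|u|\le\kappa/2$,
\begin{equation}\label{eq:psi}
0\le\psi(u)\le C|u|^2,\qquad \big|\psi(u)-\tfrac12u^tGu\big|\le C|u|^2\min(1,|u|).
\end{equation}
If $\E e^{\kappa|\xi|^2}\le K$, then \eqref{eq:psi} holds for all $u$. In both cases $C$ depends only on $\kappa$ and $K$.
\end{lem}

\begin{proof}
Jensen's inequality gives $\psi\ge0$. Under either assumption, $|G|$ and $\E|\xi|^3e^{\kappa|\xi|/2}$ are bounded in terms of $\kappa$ and $K$. For $|u|\le\kappa/2$, Taylor's formula therefore gives $\E e^{u^t\xi}=1+\frac12u^tGu+O(|u|^3)$. Since $|\log(1+y)-y|\le y^2$ for $y\ge0$, \eqref{eq:psi} follows. For $|u|>\kappa/2$, under the second assumption, the inequality $u^t\xi\le\kappa|\xi|^2+|u|^2/(4\kappa)$ gives $\psi(u)\le\log K+|u|^2/(4\kappa)\le C|u|^2$. This implies both bounds in that range.
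\end{proof}

By Lemma \ref{lem:UI} with $\delta=1$, there is a constant $H$ such that, outside a rare event,
\begin{equation}\label{eq:H}
\sum_{k\in I_n}|Y_k|^2\le HN.
\end{equation}
For each $n$, we stop the martingale before this level is crossed:
\[
\wt Y_k=Y_k\,\one\Big\{\sum_{l=2^{p-1}}^k|Y_l|^2\le HN\Big\},\qquad
\wt M_n=\sum_{k\in I_n}\wt Y_kV_k^t.
\]
The vector $\wt Y_k$ is $\GG_{k-1}$-measurable, and $\sum_{k\in I_n}|\wt Y_k|^2\le HN$ always. When \eqref{eq:H} holds, $\wt Y_k=Y_k$ for all $k\in I_n$, and so $\wt M_n=M_n$. Let $\psi_k$ be the logarithmic Laplace transform of the conditional law of $V_k$ given $\GG_{k-1}$. For a $(p+1)\times2$ matrix $\lambda$, put
\[
\Psi_n(\lambda)=\sum_{k\in I_n}\psi_k(\lambda^t\wt Y_k).
\]

\begin{lem}\label{lem:M}
There are $c,C>0$ such that, for all $n\ge p$, all $\lambda$ and all $x>0$,
\begin{gather}
\E e^{\langle\lambda,\wt M_n\rangle-\Psi_n(\lambda)}=1,\qquad
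\E e^{\langle\lambda,\wt M_n\rangle}\le e^{C|\lambda|^2N},\label{eq:expmart}\\
\PP(|\wt M_n|>x)\le Ce^{-cx^2/N}.\label{eq:tail}
\end{gather}
Moreover $M_n/N\Longrightarrow0$ and $Q_n/N\Longrightarrow0$, where $Q_n=\sum_{k\in I_n}(|V_k|^2-2\sigma^2)$.
\end{lem}

\begin{proof}
We have $\langle\lambda,\wt M_n\rangle=\sum_{k\in I_n}(\lambda^t\wt Y_k)^tV_k$, so the identity follows by successive conditioning. Lemma \ref{lem:psi} gives $\Psi_n(\lambda)\le C|\lambda|^2HN$, and hence the inequality in \eqref{eq:expmart}. Chernoff's bound for each entry of $\wt M_n$ gives \eqref{eq:tail}. Since $v_n\le2N$ and $M_n=\wt M_n$ outside a rare event, we get $M_n/N\Longrightarrow0$.

The first part of Lemma \ref{lem:psi}, applied conditionally to $|V_k|^2-2\sigma^2$, gives $\E e^{\pm uQ_n}\le e^{Cu^2N}$ for $0\le u\le\kappa/2$. Thus $\PP(|Q_n|>\delta N)\le2e^{-(u\delta-Cu^2)N}$, and it suffices to take $u>0$ small.
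\end{proof}

The last lemma is deterministic.

\begin{lem}\label{lem:Phi}
There is $C$ such that $|\Phi^m(D)|\le C\beta^m|D|$ for all $m\ge0$ and all $D$ with $D_{00}=0$. Equation \eqref{eq:L} has a unique solution, and it is symmetric positive definite.
\end{lem}

\begin{proof}
The matrix $\Phi^m(D)$ is the average of $JDJ^t$ over the $2^m$ products $J$ of $m$ factors $A_0$ or $A_1$. By (C), $J=\left(\begin{smallmatrix}1&0\\ y&P\end{smallmatrix}\right)$ with $\|y\|\le\alpha/(1-\beta)$ and $|P|\le C\beta^m$. If $D_{00}=0$, every term in the block expansion of $JDJ^t$ contains $P$ or $P^t$. This proves the bound.

The affine map $D\mapsto\Phi(D)+\sigma^2e_1e_1^t$ preserves the set $\{D_{00}=1\}$, and by the bound one of its iterates is a strict contraction there. So it has a unique fixed point $L$ in this set. As the limit of the iterates started at $e_0e_0^t$, the matrix $L$ is symmetric positive semidefinite. The identity
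\[
u^tLu=\tfrac12\sum_{i=0,1}(A_i^tu)^tL(A_i^tu)+\sigma^2(u^te_1)^2
\]
shows that $\ker L$ is stable under $A_0^t$ and orthogonal to $e_1$. It is therefore orthogonal to all the vectors $A_0^je_1=A^je_1$, which span $\R^p$ because $A$ is a companion matrix. Thus $\ker L\subset\R e_0$, and $L_{00}=1$ gives $\ker L=\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Let $M_n^0$ and $M_n^1$ be the two columns of $M_n$. By \eqref{eq:rec} and \eqref{eq:tree},
\[
S_{n+1}=S_p+2\Phi(S_n)+2\sigma^2(\#I_n)\,e_1e_1^t+\Delta_n,
\]
where
\[
\Delta_n=Q_ne_1e_1^t+\sum_{i=0,1}\big(A_iM_n^ie_1^t+e_1(A_iM_n^i)^t\big).
\]
Put $D_n=2^{-n}(S_n-(\#I_n)L)$, so that $(D_n)_{00}=0$. Using \eqref{eq:L} and $\#I_{n+1}=\#I_p+2\#I_n$, we find
\[
D_{n+1}-\Phi(D_n)=2^{-n-1}\big(2^pD_p+\Delta_n\big)\Longrightarrow0,
\]
by (X) and Lemma \ref{lem:M}. Since $\Phi$ is linear, it follows that for every fixed $m$,
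\[
D_n-\Phi^m(D_{n-m})=\sum_{j=0}^{m-1}\Phi^j\big(D_{n-j}-\Phi(D_{n-j-1})\big)\Longrightarrow0.
\]
By \eqref{eq:H} and Lemma \ref{lem:Phi}, $|\Phi^m(D_{n-m})|\le C\beta^m(H+|L|)$ outside a rare event. Given $\delta>0$, choose $m$ so that this bound is at most $\delta/2$. Then $\{|D_n|>\delta\}$ is rare. Hence $D_n\Longrightarrow0$, which proves the proposition because $2^n/N$ and $\#I_n/N$ tend to $1$.
\end{proof}

\section{Proof of the main results}

Matrix inversion is continuous at $L$. So \eqref{eq:err}, \eqref{eq:H} and Proposition \ref{prop:S} show that for each $\eta>0$, outside a rare event, $S_n$ is invertible and
\begin{equation}\label{eq:good}
|NS_n^{-1}-L^{-1}|\le\eta,\qquad M_n=\wt M_n,\qquad \hat\theta_n-\theta=S_n^{-1}\wt M_n.
\end{equation}

\subsection{Proof of Theorem \ref{thm:dev}}
Take $\eta=1$ in \eqref{eq:good}. Outside a rare event which does not depend on $\delta$, we have $|\hat\theta_n-\theta|\le(1+|L^{-1}|)\,|\wt M_n|/N$. The theorem follows from \eqref{eq:tail} with $x=\delta N/(1+|L^{-1}|)$. \qed

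\subsection{Proof of Theorem \ref{thm:mdp}}
Put $h=s_n/\sqrt N$, which tends to $0$ by (V). Fix $\lambda$ and let $q(\lambda)=\frac12\Tr(\lambda^tL\lambda\Gamma)\ge0$. In Steps 1 and 2 the constants may depend on $\lambda$.

\medskip
\noindent\textbf{Step 1.} We show that $s_n^{-2}\Psi_n(h\lambda)\Longrightarrow q(\lambda)$. Note that
\[
\sum_{k\in I_n}(\lambda^tY_k)^t\,\Gamma\,(\lambda^tY_k)=\Tr(\lambda^tS_n\lambda\Gamma).
\]
When \eqref{eq:H} holds, Lemma \ref{lem:psi} therefore gives, for every $R$,
\begin{align*}
\Big|\frac{\Psi_n(h\lambda)}{s_n^2}-\frac{\Tr(\lambda^tS_n\lambda\Gamma)}{2N}\Big|
&\le\frac CN\sum_{k\in I_n}|Y_k|^2\min(1,h|Y_k|)\\
&\le CHRh+\frac CN\sum_{k\in I_n}|Y_k|^2\one_{\{|Y_k|>R\}},
\end{align*}
where $C$ does not depend on $R$. By Lemma \ref{lem:UI}, a suitable $R$ makes the last term as small as we wish outside a rare event. For this $R$, the term $CHRh$ tends to $0$. Proposition \ref{prop:S} completes the step.

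\medskip
\noindent\textbf{Step 2.} Let $T_n=h\langle\lambda,\wt M_n\rangle$. We show that
\begin{equation}\label{eq:laplace}
s_n^{-2}\log\E e^{T_n}\longrightarrow q(\lambda).
\end{equation}
Fix $\delta>0$. By Step 1, the event $F_n=\{|s_n^{-2}\Psi_n(h\lambda)-q(\lambda)|>\delta\}$ is rare. By the Cauchy--Schwarz inequality, \eqref{eq:expmart} and (V),
\[
\gamma_n:=\E\big[e^{T_n}\one_{F_n}\big]\le e^{Cs_n^2}\,\PP(F_n)^{1/2}\longrightarrow0.
\]
Since $\Psi_n\ge0$, the identity in \eqref{eq:expmart} gives
\[
1-\gamma_n\le\E\big[e^{T_n-\Psi_n(h\lambda)}\one_{F_n^c}\big]\le1.
\]
By the definition of $F_n$, it follows that
\[
(1-\gamma_n)\,e^{s_n^2(q(\lambda)-\delta)}\le\E e^{T_n}\le e^{s_n^2(q(\lambda)+\delta)}+\gamma_n.
\]
As $\delta$ is arbitrary, this proves \eqref{eq:laplace}.

\medskip
\noindent\textbf{Step 3.} Put $\xi_n=L^{-1}\wt M_n/(s_n\sqrt N)$. Applying \eqref{eq:laplace} to $L^{-1}\lambda$, we get
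\[
s_n^{-2}\log\E e^{s_n^2\langle\lambda,\xi_n\rangle}\longrightarrow\tfrac12\Tr(\lambda^tL^{-1}\lambda\Gamma)=\tfrac12\vect(\lambda)^t(\Gamma\otimes L^{-1})\vect(\lambda).
\]
By (T2), $(\xi_n)$ satisfies the MDP with rate function $I_\theta$.

Let $\xi_n'=\sqrt N(\hat\theta_n-\theta)/s_n$. When \eqref{eq:good} holds, $|\xi_n'-\xi_n|\le\eta|\wt M_n|/(s_n\sqrt N)$. By (V) and \eqref{eq:tail}, for all $\delta,\eta>0$,
\[
\limsup_n s_n^{-2}\log\PP(|\xi_n'-\xi_n|>\delta)\le-c\,\delta^2/\eta^2,
\]
where $c$ is the constant in \eqref{eq:tail}. Letting $\eta\to0$ and applying (T3) proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:noise}}
(1) Let $\chi_k$ be $\frac12|V_k|^2-\sigma^2$ or $\eps_{2k}\eps_{2k+1}-\rho$. Given $\GG_{k-1}$, it is centered, has a bounded exponential moment, and has constant variance $g=\frac12(\tau^4-2\sigma^4+\nu^2)$ or $g=\nu^2-\rho^2$ respectively. Let $h=s_n/\sqrt N\to0$ and fix $u\in\R$. Lemma \ref{lem:psi} and successive conditioning give
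\[
\log\E\exp\Big(hu\sum_{k\in I_n}\chi_k\Big)=(\#I_n)\big(\tfrac12gh^2u^2+O(h^3)\big)=s_n^2\big(\tfrac12gu^2+o(1)\big).
\]
The average $N^{-1}\sum_{k\in I_n}\chi_k$ differs from $\sigma_n^2-\sigma^2$, respectively $\rho_n-\rho$, by a deterministic $O(1/N)$. So (T2) and (T3) give the result.

(2) By \eqref{eq:err},
\[
\sum_{k\in I_n}\hat V_k\hat V_k^t=\sum_{k\in I_n}V_kV_k^t-M_n^tS_n^{-1}M_n.
\]
When \eqref{eq:good} holds with $\eta=1$, we thus have $|\hat\sigma_n^2-\sigma_n^2|+|\hat\rho_n-\rho_n|\le C|\wt M_n|^2/N^2$. By \eqref{eq:tail}, the left side exceeds $\delta s_n/\sqrt N$ with probability at most $Ce^{-c\delta s_n\sqrt N}+Ce^{-cv_n}$. Both $s_n\sqrt N/s_n^2$ and $v_n/s_n^2$ tend to infinity, so (T3) transfers the MDP to $\hat\sigma_n^2$ and $\hat\rho_n$. The superexponential convergence follows from the upper bound in the MDP, since $\sqrt N/s_n\to\infty$. \qed

\end{document}
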